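# A Short Proof of the Kazhdan–Lusztig Algorithm for Whittaker Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Zhao's Kazhdan–Lusztig algorithm and character formula for irreducible Whittaker modules, with no condition on the infinitesimal character. The proof rests on one computation on Bott–Samelson varieties and on the decomposition theorem of Beilinson–Bernstein–Deligne. It uses neither Mochizuki's decomposition theorem nor the Kazhdan–Lusztig conjecture for Verma modules.

## 1. Introduction

Fix a complex semisimple Lie algebra $\mathfrak g$ with a Borel subalgebra $\mathfrak b=\mathfrak h+\mathfrak n$. A finitely generated $\mathfrak g$-module is a *Whittaker module* if $\mathfrak n$ and the center of $\mathcal U(\mathfrak g)$ act on it locally finitely. After Kostant's work on the non-degenerate case [Kos78], McDowell [McD85] introduced the standard modules $M(\mu,\eta)$ and their irreducible quotients $L(\mu,\eta)$. Here $\mu\in\mathfrak h^*$ and $\eta$ is a character of $\mathfrak n$.

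There are two known ways to express the irreducible modules in terms of the standard ones. The first is a reduction to category $\mathcal O$, due to Miličić–Soergel [MS97] for integral $\mu$ and to Backelin [Bac97] in general. It gives the multiplicities, and takes as input the Kazhdan–Lusztig conjecture together with its extension to non-integral weights [Soe90].

The second is geometric, and is due to Romanov [Rom21] for integral $\mu$ and to Zhao [Zha21] in general. It also determines, degree by degree, the restrictions of the irreducible $\mathcal D$-modules to Schubert cells. These modules have irregular singularities, and both papers rely on Mochizuki's decomposition theorem [Moc11].

We give a direct proof of Zhao's theorems that needs neither of these inputs.

### 1.1. The character formula

Let $\Sigma\supset\Sigma^+\supset\Pi$ be the roots, the roots in $\mathfrak n$, and the simple roots, and let $W$ be the Weyl group. Let $\Theta$ consist of the simple roots on whose root spaces $\eta$ is nonzero. It generates a subsystem $\Sigma_\Theta$ with Weyl group $W_\Theta$. The longest element of a coset $C\in W_\Theta\backslash W$ is written $w^C$. Cosets are ordered by the Bruhat order of these elements.

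For $\lambda\in\mathfrak h^*$ put $\Sigma_\lambda=\{\alpha\in\Sigma\mid\alpha^\vee(\lambda)\in\mathbb Z\}$. This root system has positive roots $\Sigma_\lambda^+=\Sigma_\lambda\cap\Sigma^+$, simple roots $\Pi_\lambda$, Weyl group $W_\lambda$, and Bruhat order $\le_\lambda$.

Let $u$ be the shortest element of a double coset $W_\Theta uW_\lambda$, and set $\Theta(u,\lambda)=u^{-1}\Sigma_\Theta\cap\Pi_\lambda$. By Lemma 3.1, the cosets $C\subseteq W_\Theta uW_\lambda$ correspond to the right cosets of the parabolic subgroup of $W_\lambda$ given by $\Theta(u,\lambda)$. They thus acquire a partial order $\le_{u,\lambda}$. They also acquire polynomials $P^{u,\lambda}_{CD}$, the Whittaker (or antispherical) Kazhdan–Lusztig polynomials of $(W_\lambda,\Pi_\lambda,\Theta(u,\lambda))$. The notation $D\le_{u,\lambda}C$ includes the condition that both cosets lie in $W_\Theta uW_\lambda$.

We call $\lambda$ *antidominant* if $\alpha^\vee(\lambda)\notin\mathbb Z_{>0}$ for all $\alpha\in\Sigma^+$. Let $W^\lambda$ be the stabilizer of $\lambda$, and let $A_\Theta^\lambda$ be the set of shortest elements of the double cosets $W_\Theta zW^\lambda$.

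**Theorem 1.1 (Character formula, [Zha21]).** *Let $\lambda$ be antidominant and $v\in A_\Theta^\lambda$. Put $C=W_\Theta v$, and let $u$ be the shortest element of $W_\Theta vW_\lambda$. Then*

$$
\operatorname{ch}L(v\lambda,\eta)=\sum_{D\le_{u,\lambda}C}P^{u,\lambda}_{CD}(-1)\operatorname{ch}M(w^D\lambda,\eta).
$$

*Two cosets $D$ give the same standard module exactly when they lie in the same $(W_\Theta,W^\lambda)$-double coset. The $L(v\lambda,\eta)$, $v\in A^\lambda_\Theta$, are all the irreducible Whittaker modules with the given $\eta$ and infinitesimal character.*

For regular $\lambda$, every coset $C$ occurs and the standard modules are distinct. The map $\operatorname{ch}$ is Romanov's character. We prove the identity in the Grothendieck group, through which $\operatorname{ch}$ factors.

### 1.2. The algorithm and an outline of proof

Let $X$ be the flag variety and $i_w$ the inclusion of the Schubert cell of $w$. Let $\mathcal L(w^C,\lambda,\eta)$ be the irreducible $\eta$-twisted $\mathcal D_\lambda$-module attached to $C$ (see §2.1). Let $\mathcal H_\Theta$ be the free $\mathbb Z[q^{\pm1}]$-module on symbols $\delta_C$, $C\in W_\Theta\backslash W$. Define

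$$
\chi_qV=\sum_p(\operatorname{rank}H^pV)\,q^p,\qquad \nu(F)=\sum_D\chi_q(i_{w^D}^!F)\,\delta_D ,
$$

and write $\mathbb D$ for holonomic duality.

**Theorem 1.2 (Kazhdan–Lusztig algorithm, [Zha21]).** *Let $\eta$ and $\lambda$ be arbitrary. Let $C\in W_\Theta\backslash W$, and let $u$ be the shortest element of $CW_\lambda$. Then*

$$
\nu(\mathcal L(w^C,\lambda,\eta))=\nu(\mathbb D\mathcal L(w^C,\lambda,\eta))=\sum_{D\le_{u,\lambda}C}P^{u,\lambda}_{CD}\,\delta_D .
$$

Zhao states this as a list of recursive rules, which we recover in Corollary 5.1.

To a weight and a word in the simple reflections, not necessarily reduced, we attach a Bott–Samelson complex. Its image under $\nu$ is computed by de Rham cohomology on $\mathbb A^1$ and $\mathbb G_m$. We use words of the form $\mathbf{apb}$, where $\mathbf a$ and $\mathbf b$ consist of non-integral reflections and $\mathbf p$ stays in a Levi subgroup on whose coroots the weight is rational.

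For $\eta=0$, the complex of $\mathbf p$ splits by the classical decomposition theorem. The complex of $\mathbf{apb}$ for the given $\eta$ is its image under an additive functor, so it splits too. We compute $\nu$ on the resulting summands and on their duals, and the answer shows that the summands we need are irreducible.

Besides Mochizuki's theorem, this removes from [Zha21] the study of intertwining functors and of the push-pull functor on irreducible modules. Since our words need not be reduced, most of the double coset combinatorics disappears as well.

The ingredients have the following origins.

- The Bott–Samelson method goes back to MacPherson; see [Spr82].
- For $\eta=0$ and finite monodromy, the stalk formula is Lusztig's [Lus84, Ch. 1]. The different treatment of integral and non-integral reflections appears there and in [LY20].
- Our non-integral steps are the kernels of the intertwining functors, which Zhao applied to this problem at Miličić's suggestion.
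- The additive functor is a variant of Whittaker averaging [AB09], [RW18, §11], the geometric counterpart of Backelin's functor.
- Separating the rational roots of a weight is a familiar device in category $\mathcal O$.
- The passage to singular $\lambda$ follows [Zha21].

### 1.3. Outline of the paper

Section 2 states the results we use and moves the problem to the group. Section 3 contains the combinatorics, and §4 treats Bott–Samelson complexes. Theorems 1.2 and 1.1 are proved in §5 and §6. Section 7 gives an example.

## 2. Preliminaries

### 2.1. Whittaker modules and their localization

We use three background facts, which are also the starting point of [Zha21]. The first and third are needed only in §6.

**(F1)** [McD85], [MS97, §2]. The module $L(\mu,\eta)$ is the only irreducible quotient of $M(\mu,\eta)$, and every irreducible Whittaker module has this form. Each of the conditions $M(\mu,\eta)\cong M(\mu',\eta)$ and $L(\mu,\eta)\cong L(\mu',\eta)$ is equivalent to $W_\Theta\mu=W_\Theta\mu'$.

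**(F2)** [MS14]. The $\eta$-twisted Harish-Chandra sheaves for $\mathcal D_\lambda$ are holonomic. The cell of $w^C$ carries a unique irreducible one, namely its structure sheaf with the connection twisted by $\eta$. Let $\mathcal M(w^C,\lambda,\eta)$ be its $!$-extension to $X$, and let $\mathcal L(w^C,\lambda,\eta)$ be its minimal extension, a quotient of $\mathcal M(w^C,\lambda,\eta)$. These minimal extensions are all the irreducible objects.

**(F3)** [BB81], [Rom21, Theorem 9]. For antidominant $\lambda$, the functor $\Gamma(X,-)$ is exact and takes $\mathcal M(w^C,\lambda,\eta)$ to $M(w^C\lambda,\eta)$.

### 2.2. $\mathcal D$-modules on the group

A *complex* will mean a bounded complex of ordinary algebraic $\mathcal D$-modules with holonomic cohomology. We write $f_+$ and $f_!$ for the direct images, $f^*$ for the derived $\mathcal O$-module pullback, and $F_g$ for the derived fiber of $F$ at a point $g$. Thus $i^!=i^*[-c]$ for an immersion of codimension $c$. We freely use base change, the Künneth and projection formulas, and the triangle $i_+i^!F\to F\to j_+j^*F$ of a closed subvariety and its complement [HTT08].

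Let $G\supset B\supset N$ be the simply connected group of $\mathfrak g$ and the subgroups of $\mathfrak b$ and $\mathfrak n$. Let $\Lambda$ be the weight lattice, and choose representatives $\dot w\in G$.

A character $\chi$ of the Lie algebra of a connected group is a closed invariant one-form. It defines a rank one connection $e^\chi=(\mathcal O,d+\chi)$, whose pullback under multiplication is $e^\chi\boxtimes e^\chi$. In particular we have $e^\eta$ on $N$ and $e^\lambda$ on $B$. Up to isomorphism, $e^\lambda$ depends only on $\lambda$ modulo $\Lambda$.

Suppose $N$ acts on a variety on the left and $B$ on the right. A complex $F$ on it has *type $(\eta,\lambda)$* if its pullback under the action map is isomorphic to $e^\eta\boxtimes F\boxtimes e^\lambda$. Both direct images along equivariant maps preserve the type, and $\mathbb D$ changes it to $(-\eta,-\lambda)$. For such an $F$ on $G$, a point $g\in G$, and morphisms $n:S\to N$ and $b:S\to B$, we get

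$$
(n\,g\,b)^*F\cong n^*e^\eta\otimes b^*e^\lambda\otimes F_g. \tag{2.1}
$$

So the fibers of $F$ along the cell $G_w=B\dot wB$ are all isomorphic. We denote them by $F_w$.

Write $G_w=N_w\dot wB\cong N_w\times B$, where $N_w\subseteq N$ is generated by the root subgroups that $w^{-1}$ makes negative. Put $\mathcal E_w=e^\eta|_{N_w}\boxtimes e^\lambda$, and let $i_w$ also denote the inclusion of $G_w$. If $w_0$ is the longest element of $W$, then (2.1) gives

$$
i_w^!F\cong\mathcal E_w\otimes F_w[\ell(w)-\ell(w_0)]. \tag{2.2}
$$

**Lemma 2.1.** *If $F$ has type $(\eta,\lambda)$, then $F_w=0$ unless $w$ is longest in $W_\Theta w$.*

*Proof.* If $w$ is not longest, then $w^{-1}\alpha>0$ for some $\alpha\in\Theta$. Let $n:\mathbb A^1\to N$ be the root subgroup of $\alpha$, and put $b=\dot w^{-1}n^{-1}\dot w$, which also has values in $N$. Then $n\dot wb$ is constant, so (2.1) gives $\mathcal O\otimes F_w\cong e^{cz}\otimes F_w$ with $c\neq0$. Hence $F_w=0$. ∎

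Call a complex on $G$ *admissible* if it is a direct summand of a complex of type $(\eta,\lambda)$. The cohomology modules of $i_w^!F$ are then sums of copies of $\mathcal E_w$, and they vanish unless $w$ is some $w^D$. We define $\nu(F)$ by the formula of §1.2. Let $\mathcal L_C$ be the minimal extension of $\mathcal E_{w^C}$ to $G$.

**Lemma 2.2.** *An admissible complex $F$ is isomorphic to $\mathcal L_C$ if and only if $\nu(F)$ and $\nu(\mathbb DF)$ both lie in $\delta_C+\sum_{D<C}q\mathbb Z[q]\delta_D$. Every admissible irreducible module is some $\mathcal L_C$.*

*Proof.* The condition says that $F$ is supported on the closure of $G_{w^C}$, that it extends $\mathcal E_{w^C}$, and that the $!$-restrictions of $F$ and $\mathbb DF$ to the boundary lie in positive degrees. This characterizes the minimal extension [BBD82, 1.4.24]. If $F$ is irreducible, take $w$ maximal with $i_w^!F\ne0$. Then $i_w^!F$ is irreducible, hence equal to $\mathcal E_w$, and $F$ is its minimal extension. ∎

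Pullback along $G\to X$ trivializes the twist of $\mathcal D_\lambda$. Since the map is smooth, pullback commutes with duality, minimal extension and $i_w^!$. It takes the connection in (F2) to $\mathcal E_{w^C}$, up to signs of $\eta$ and $\lambda$ that depend on conventions. These signs affect neither $\Theta$ nor $\Sigma_\lambda$. It therefore suffices to prove Theorem 1.2 for the modules $\mathcal L_C$.

### 2.3. The decomposition theorem

A rank one connection with a trivial positive tensor power is regular and has finite monodromy. By the Riemann–Hilbert correspondence, the following is thus a special case of [BBD82, 6.2.5 and 6.2.10].

**Theorem 2.3.** *Let $\bar m:\bar Z\to Y$ be a projective morphism of smooth varieties. Let $\mathcal V$ be a rank one connection on an open subset of $\bar Z$, some positive tensor power of which is trivial. Let $K$ be the direct image of its minimal extension. Then $K\cong\bigoplus_iH^i(K)[-i]$, each $H^i(K)$ is semisimple, and $H^i(K)\cong H^{-i}(K)$.*

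## 3. Double cosets in the Weyl group

### 3.1. Integral models

Put $A_\lambda=\{u\in W\mid u\Sigma_\lambda^+\subseteq\Sigma^+\}$. For $u\in A_\lambda$ we have $u\Sigma^+_\lambda=\Sigma^+_{u\lambda}$, so $u\Pi_\lambda=\Pi_{u\lambda}$ and $u^{-1}\in A_{u\lambda}$.

We use two standard facts, both in $W$ and in $W_\lambda$. For a positive root $\beta$, one has $ws_\beta>w$ if and only if $w\beta>0$. For cosets of a standard parabolic subgroup, $D\le C$ if and only if $x\le w$ for some $x\in D$ and $w\in C$.

Choose a dominant $\xi\in\Lambda$ with stabilizer $W_\Theta$. For $C=W_\Theta w$ and any root $\beta$, put

$$
\varepsilon(C,\beta)=\operatorname{sign}\beta^\vee(w^{-1}\xi)\in\{1,0,-1\}.
$$

**Lemma 3.1.** *Each $(W_\Theta,W_\lambda)$-double coset has a least element $u$ for the Bruhat order, and $u\in A_\lambda$. Let $W_J\subseteq W_\lambda$ be the parabolic subgroup of $J=\Theta(u,\lambda)$.*

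*(a) The map $W_Jv\mapsto W_\Theta uv$ is an order-preserving bijection from $W_J\backslash W_\lambda$ onto $W_\Theta\backslash W_\Theta uW_\lambda$.*

*(b) Let $\le_{u,\lambda}$ be the order transported by this bijection, and let $\beta\in\Pi_\lambda$. Then $Cs_\beta$ is above, equal to, or below $C$ in this order according as $\varepsilon(C,\beta)$ is $1$, $0$, or $-1$.*

*Proof.* The map $W_\Theta w\mapsto w^{-1}\xi$ identifies cosets with points of $W\xi$, and double cosets with $W_\lambda$-orbits. Let $u$ be minimal in its double coset. Then $us_\beta>u$ for all $\beta\in\Sigma_\lambda^+$. So $u\in A_\lambda$, and $u^{-1}\xi$ is dominant for $\Sigma_\lambda^+$. An orbit has only one dominant point. This determines $W_\Theta u$, and hence its minimal element $u$.

The stabilizer in $W_\lambda$ of the dominant point $u^{-1}\xi$ is generated by the simple reflections fixing it, so it is $W_J$. This gives the bijection. Since $u$ preserves the signs of the roots in $\Sigma_\lambda$, the relation $y\le_\lambda v$ implies $uy\le uv$. This proves (a).

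For $C=W_\Theta uv$, the number $\varepsilon(C,\beta)$ is the sign of $(v\beta)^\vee(u^{-1}\xi)$. It is zero exactly when $Cs_\beta=C$, and otherwise it is the sign of the root $v\beta$. This proves (b). ∎

The group $W^\lambda$ is the Weyl group of the roots whose coroots vanish on $\lambda$. So the first paragraph of the proof also shows that each $(W_\Theta,W^\lambda)$-double coset has a least element.

### 3.2. Whittaker Kazhdan–Lusztig polynomials

Operators on $\mathcal H_\Theta$ are written on the right. For $w\in W$ and *any* root $\beta$, define

$$
\delta_Cw=\delta_{Cw},\qquad
\delta_CT_\beta=\begin{cases}\delta_{Cs_\beta}+q^{\varepsilon(C,\beta)}\delta_C&\text{if }Cs_\beta\ne C,\\0&\text{if }Cs_\beta=C.\end{cases}
$$

Since $\varepsilon(Cw,\beta)=\varepsilon(C,w\beta)$, we have

$$
wT_\beta w^{-1}=T_{w\beta}. \tag{3.1}
$$

We recall the combinatorics of [Soe97, Theorems 2.1 and 3.1, Proposition 3.4, and their proofs]. The Hecke algebra $\mathbf H_\lambda$ of $(W_\lambda,\Pi_\lambda)$ has a standard basis $H_v$ and a bar involution with $\bar q=q^{-1}$. The Kazhdan–Lusztig element $\underline H_v$ is the only bar-invariant element of $H_v+\sum_yq\mathbb Z[q]H_y$. For a simple reflection, $\underline H_s=H_s+q$.

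Let $\underline H_{s_\beta}$ act by $T_\beta$ for $\beta\in\Pi_\lambda$. By Lemma 3.1, this makes $\mathcal H_\Theta$ a direct sum of antispherical $\mathbf H_\lambda$-modules, one for each double coset. Each has a compatible bar involution fixing its generator $\delta_{W_\Theta u}$. There is exactly one bar-invariant element of $\delta_C+\sum_Dq\mathbb Z[q]\delta_D$, and it has the form

$$
\psi_\lambda(C)=\sum_{D\le_{u,\lambda}C}P^{u,\lambda}_{CD}\,\delta_D,\qquad P_{CC}^{u,\lambda}=1.
$$

If $v\in W_\lambda$ is shortest in $W_Jv$, then

$$
\psi_\lambda(W_\Theta uv)=\delta_{W_\Theta u}\,\underline H_v. \tag{3.2}
$$

If $\beta\in\Pi_\lambda$ and $Cs_\beta<_{u,\lambda}C$, then

$$
\psi_\lambda(Cs_\beta)T_\beta\in\psi_\lambda(C)+\sum_{D<_{u,\lambda}C}\mathbb Z\,\psi_\lambda(D). \tag{3.3}
$$

The recursion (3.3) defines the Whittaker Kazhdan–Lusztig polynomials in [Rom21] and [Zha21], so our $P^{u,\lambda}_{CD}$ agree with theirs.

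### 3.3. Paths

A *path* from $\mu$ to $\lambda$ is a sequence $\mathbf p=(\alpha_1,\dots,\alpha_k)$ of simple roots such that the elements

$$
\mu_0=\mu,\qquad\mu_i=s_{\alpha_i}\mu_{i-1}
$$

of $\mathfrak h^*/\Lambda$ end with $\mu_k=\lambda$. The $i$-th step is *integral* if $\alpha_i\in\Sigma_{\mu_i}$, and in that case $\mu_i=\mu_{i-1}$. Put $T_{\mathbf p}=t_1\cdots t_k$, where $t_i=T_{\alpha_i}$ for an integral step and $t_i=s_{\alpha_i}$ otherwise.

**Lemma 3.2.**

*(a) For $u\in A_\lambda$ there is a path from $u\lambda$ to $\lambda$ with no integral step and with operator $u$.*

*(b) Let $I\subseteq\Pi$, $\kappa\in\mathfrak h^*$ and $\beta\in\Pi_\kappa\cap\Sigma_I$. There is a path from $\kappa$ to $\kappa$ with all its roots in $I$ and with operator $T_\beta$.*

*(c) There are $d\in A_\lambda$ and $I\subseteq\Pi$ such that $\kappa=d\lambda$ satisfies $\Sigma_\kappa\subseteq\Sigma_I$ and $\alpha^\vee(\kappa)\in\mathbb Q$ for all $\alpha\in I$.*

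*Proof.* (a) Take a reduced expression $u=s_{\alpha_1}\cdots s_{\alpha_k}$. The $i$-th step is integral if and only if $s_{\alpha_k}\cdots s_{\alpha_{i+1}}\alpha_i\in\Sigma_\lambda$. This is a positive root which $u$ makes negative, so it is not in $\Sigma_\lambda$.

(b) We use induction on the height of $\beta$, for all $\kappa$ at once. If $\beta\in\Pi$, take the path $(\beta)$. Otherwise choose $\alpha\in I$ with $\alpha^\vee(\beta)>0$. Distinct elements of $\Pi_\kappa$ pair non-positively, so $\alpha\notin\Sigma_\kappa$ and $s_\alpha\in A_\kappa$. The root $s_\alpha\beta\in\Pi_{s_\alpha\kappa}\cap\Sigma_I$ has smaller height, so it has a path $\mathbf p$. By (3.1), the path $(\alpha,\mathbf p,\alpha)$ has operator $T_\beta$.

(c) Choose a $\mathbb Q$-linear map $\phi:\mathbb C\to\mathbb R$ with kernel $\mathbb Q$. Let $\lambda'$ be the real weight with $\beta^\vee(\lambda')=\phi(\beta^\vee(\lambda))$ for all roots $\beta$. Take $d$ of minimal length with $d\lambda'$ dominant. As $W_\lambda$ fixes $\lambda'$, the element $d$ is shortest in $dW_\lambda$, so $d\in A_\lambda$. The coroots that are rational on $d\lambda$ are those vanishing on the dominant weight $d\lambda'$. The corresponding roots therefore form a standard subsystem $\Sigma_I$. ∎

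**Lemma 3.3.** *Let $\mathbf p$ be a path ending at $\lambda$. Let $\alpha\in\Pi\cap\Sigma_\lambda$ and $Cs_\alpha\neq C$. Of the coefficients of $\delta_C$ and $\delta_{Cs_\alpha}$ in $\delta_{W_\Theta}T_{\mathbf p}$, one is even in $q$ and the other is odd.*

*Proof.* Let $n_\lambda(C)$ count the $\beta\in\Sigma_\lambda^+$ with $\varepsilon(C,\beta)=-1$. Let $s$ be a simple reflection of $W$. If $s$ is non-integral, then $n_{s\lambda}(Cs)=n_\lambda(C)$. If it is integral and $Cs\ne C$, then $n_\lambda(Cs)=n_\lambda(C)\pm1$. By induction along $\mathbf p$, the coefficient of $\delta_C$ therefore lies in $q^{r+n_\lambda(C)}\mathbb Z[q^{\pm2}]$, where $r$ is the number of integral steps. The claim follows. ∎

## 4. Bott–Samelson complexes

For $\alpha\in\Pi$ and $s=s_\alpha$, let $P_\alpha=B\sqcup G_s$. Choose the root subgroups $x_{\pm\alpha}$ and the element $\dot s$ from a homomorphism $SL_2\to G$, so that

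$$
x_\alpha(z)\dot s=x_{-\alpha}(1/z)\,b(z),\qquad b(z)\in\alpha^\vee(z)N\qquad(z\ne0). \tag{4.1}
$$

### 4.1. Construction

Let $\mathbf p=(\alpha_1,\dots,\alpha_k)$ be a path from $\mu$ to $\lambda$, and let $w_\Theta$ be the longest element of $W_\Theta$. For $0\le i\le k$ we define a parabolic subgroup $P_i$, an open subset $Q_i\subseteq P_i$, and a rank one connection $\mathcal V_i$ on $Q_i$.

| | $P_i$ | $Q_i$ | $\mathcal V_i$ |
|---|---|---|---|
| $i=0$ | $BW_\Theta B$ | $G_{w_\Theta}$ | $\mathcal E_{w_\Theta}$ for the parameters $(\eta,\mu)$ |
| non-integral step | $P_{\alpha_i}$ | $G_{s_{\alpha_i}}$ | $\mathcal E_{s_{\alpha_i}}$ for the parameters $(0,\mu_i)$ |
| integral step | $P_{\alpha_i}$ | $P_{\alpha_i}$ | $e^{\mu_i}$ |

In the last row we represent $\mu_i$ by a weight killed by $\alpha_i^\vee$, which is a character of $\operatorname{Lie}P_{\alpha_i}$.

The connection $\mathcal V_0$ has type $(\eta,\mu)$, because $\eta$ vanishes on $\mathfrak n\cap w_\Theta\mathfrak n$. For $i\ge1$, the pullback of $\mathcal V_i$ under $B\times Q_i\times B\to Q_i$ is $e^{\mu_{i-1}}\boxtimes\mathcal V_i\boxtimes e^{\mu_i}$. These factors cancel under the action of $B^k$ that defines

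$$
Z=Q_0\times^BQ_1\times^B\cdots\times^BQ_k .
$$

So $\mathcal V_0\boxtimes\cdots\boxtimes\mathcal V_k$ descends uniquely to a connection $\mathcal V$ on $Z$. (Automorphisms of a rank one connection are scalars, so the cocycle condition holds after normalizing at the identity.) With $m:Z\to G$ the multiplication map, put

$$
K^\eta_{\mathbf p}=m_+\mathcal V .
$$

Both $\mathcal V$ and $K^\eta_{\mathbf p}$ have type $(\eta,\lambda)$. If the last step is integral, the same holds with $P_{\alpha_k}$ in place of $B$, and hence

$$
(K^\eta_{\mathbf p})_w\cong(K^\eta_{\mathbf p})_{ws_{\alpha_k}}\quad\text{for all }w. \tag{4.2}
$$

Let $j$ be the open inclusion of $Z$ in $\bar Z=P_0\times^B\cdots\times^BP_k$. The multiplication map $\bar m:\bar Z\to G$ is projective.

**Lemma 4.1.** *The map $j_!\mathcal V\to j_+\mathcal V$ is an isomorphism. Hence $K_{\mathbf p}^\eta$ is the direct image under $\bar m$ of the minimal extension of $\mathcal V$. Its dual is the complex attached to the same roots and the parameters $(-\eta,-\mu)$.*

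*Proof.* By smooth base change and the Künneth formula, we may treat each $Q_i\subseteq P_i$ separately. There is nothing to prove for an integral step.

For $i=0$, the $!$-extension of $\mathcal V_0$ to $G$ has type $(\eta,\mu)$. By Lemma 2.1 its $!$-restriction to every other cell of $P_0$ vanishes, so it equals the $+$-extension.

For a non-integral step, use the chart $(t,b)\mapsto x_{-\alpha_i}(t)b$, in which the boundary $B$ is $\{t=0\}$. By (4.1), $\mathcal V_i$ becomes $t^a\boxtimes e^{\mu_i}$ with $a=\alpha_i^\vee(\mu_i)\notin\mathbb Z$. For such $a$, the two extensions of $t^a$ across $0$ agree.

The other assertions follow since $\bar m_+$ commutes with $\mathbb D$. ∎

### 4.2. Restriction to cells

An element $w$ is longest in its coset exactly when $w^{-1}\Theta\subseteq-\Sigma^+$. A simple reflection $s=s_\alpha$ changes the sign of $\pm\alpha$ only. So for $w=w^C$ there are two possibilities:

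$$
-w\alpha\in\Theta\text{ and }Cs=C;\qquad\text{or}\qquad\pm w\alpha\notin\Theta,\ \ Cs\ne C\text{ and }ws=w^{Cs}. \tag{4.3}
$$

**Proposition 4.2.** *For every path, $\nu(K_{\mathbf p}^\eta)=\nu(\mathbb DK_{\mathbf p}^\eta)=\delta_{W_\Theta}T_{\mathbf p}$.*

*Proof.* By Lemma 4.1 it is enough to treat $\nu(K_{\mathbf p}^\eta)$. For the empty path, the formula follows from base change.

Assume it for $K=K_{\mathbf p}^\eta$, where $\mathbf p$ ends at $\lambda$. Append a step $\alpha$, and call the new objects $Z'$, $\mathcal V'$ and $K'$. Put $s=s_\alpha$ and

$$
k_w=q^{\ell(w_0)-\ell(w)}\chi_qK_w,\qquad k'_w=q^{\ell(w_0)-\ell(w)}\chi_qK'_w.
$$

For $w=w^C$, these are the coefficients of $\delta_C$ in $\nu(K)$ and $\nu(K')$, by (2.2).

The map $(y,z)\mapsto[y,(x_\alpha(z)\dot s)^{-1}]$ identifies $Z\times\mathbb A^1$ with the open subset $Z\times^BG_s$ of $Z'$. There $\mathcal V'$ is $\mathcal V\boxtimes\mathcal O$. Let $K^\circ$ be the direct image in $G$ of this restriction. Writing $\operatorname{DR}$ for the direct image to a point, base change gives

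$$
K^\circ_{\dot w}=\operatorname{DR}(\mathbb A^1,\gamma^*K),\qquad\gamma(z)=\dot wx_\alpha(z)\dot s .
$$

From now on let $w=w^C$. If $Cs>C$, then $w\alpha$ is a positive root outside $\Theta$, and $\gamma(z)=(\dot wx_\alpha(z)\dot w^{-1})\dot w\dot s$. By (2.1), $\gamma^*K=\mathcal O\otimes K_{ws}$. Since $\operatorname{DR}(\mathbb A^1,\mathcal O)=\mathbb C[1]$, we get

$$
K^\circ_{\dot w}=K_{ws}[1]\qquad\text{if }Cs>C. \tag{4.4}
$$

*Integral step.* The complement of the open subset is the divisor $Z\times^BB=Z$, on which $\mathcal V'$ restricts to $\mathcal V$. This gives a triangle $K[-1]\to K'\to K^\circ$. For $Cs>C$ its fiber is

$$
K_w[-1]\to K'_w\to K_{ws}[1].
$$

By Lemma 3.3, the outer terms have cohomology in degrees of the same parity, so the connecting maps vanish. Together with (4.2), this gives

$$
k'_w=qk_w+k_{ws},\qquad k'_{ws}=q^{-1}k'_w=k_w+q^{-1}k_{ws}.
$$

If $Cs=C$, then $K'_w\cong K'_{ws}=0$ by (4.2) and Lemma 2.1. Hence $\nu(K')=\nu(K)T_\alpha$.

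*Non-integral step.* Now $K'=K^\circ$. If $Cs>C$, then (4.4) gives $k'_w=k_{ws}$. Otherwise $w\alpha<0$, and (4.1) gives

$$
\gamma(z)=\big(\dot wx_{-\alpha}(1/z)\dot w^{-1}\big)\,\dot w\,b(z)\qquad(z\neq0),
$$

with the first factor in $N$. Using (2.1), the triangle for $\{0\}\subset\mathbb A^1$ becomes

$$
K_{ws}[-1]\to K'_w\to\operatorname{DR}(\mathbb G_m,z^ae^{c/z})\otimes K_w .
$$

Here $a=\alpha^\vee(\lambda)\notin\mathbb Z$, and by (4.3) we have $c\ne0$ exactly when $Cs=C$. The de Rham complex on the right lies in degrees $-1$ and $0$, and is

$$
\mathbb C[z^{\pm1}]\to\mathbb C[z^{\pm1}],\qquad z^n\mapsto(n+a)z^n-cz^{n-1}.
$$

If $Cs<C$, this map is bijective. Then $K'_w=K_{ws}[-1]$, so $k'_w=k_{ws}$. If $Cs=C$, it is injective with one-dimensional cokernel, and $K_{ws}=0$ by Lemma 2.1. Then $k'_w=k_w$. Hence $\nu(K')=\nu(K)s$. ∎

### 4.3. Splitting

When $\eta=0$, cosets are elements $y\in W$. We write $\mathcal L^0_y$ for the minimal extensions with parameters $(0,\kappa)$.

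**Lemma 4.3.** *Suppose $\alpha^\vee(\kappa)\in\mathbb Q$ for all $\alpha\in I$. Let $\mathbf p$ be a path from $\kappa$ to $\kappa$ with roots in $I$. Then $K^0_{\mathbf p}\cong\bigoplus_y\mathcal L_y^0\otimes V_y$, for graded vector spaces $V_y$ with $\chi_qV_y$ invariant under $q\mapsto q^{-1}$.*

*Proof.* Write $\kappa=\kappa_0+\chi$, with $\kappa_0\in\mathbb Q\Lambda$ and $\alpha^\vee(\chi)=0$ for $\alpha\in I$. Then $e^\chi$ is defined on the parabolic subgroup $P_I$, which contains the image of $\bar m$.

The same roots form a path starting at $\kappa_0$, with the same integral steps. If $\mathcal V^{\mathrm{rat}}$ is its connection, then $\mathcal V=\mathcal V^{\mathrm{rat}}\otimes m^*e^\chi$, as one sees on each factor $Q_i$. Likewise, $(\mathcal V^{\mathrm{rat}})^{\otimes r}$ is trivial when $r\kappa_0\in\Lambda$.

By Lemma 4.1, Theorem 2.3 applies to the direct image of $\mathcal V^{\mathrm{rat}}$ in $P_I$. Its conclusions survive tensoring with $e^\chi$ and the closed immersion $P_I\to G$. By the projection formula they hold for $K^0_{\mathbf p}$. Lemma 2.2 identifies the irreducible summands. ∎

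**Lemma 4.4.** *Let $\mathbf a$ be a path ending at $\kappa$ and $\mathbf b$ a path starting at $\kappa$, both without integral steps. There is a triangulated functor $\Phi$ on complexes on $G$ such that $\Phi(K_{\mathbf p}^0)\cong K^\eta_{\mathbf{apb}}$ for every path $\mathbf p$ from $\kappa$ to $\kappa$.*

*Proof.* Consider the affine spaces

$$
Y=N_{w_\Theta}\dot w_\Theta\times\prod_{\alpha\text{ in }\mathbf a}x_\alpha(\mathbb A^1)\dot s_\alpha,\qquad Y'=\prod_{\alpha\text{ in }\mathbf b}\dot s_\alpha x_\alpha(\mathbb A^1).
$$

Each factor is a slice for the action of $B$ on the corresponding cell, on the right for $Y$ and on the left for $Y'$. Let $(Z,\mathcal V)$ be the variety and connection defining $K^0_{\mathbf p}$. Then those defining $K^\eta_{\mathbf{apb}}$ are $Y\times Z\times Y'$ and $\mathcal W\boxtimes\mathcal V\boxtimes\mathcal O$, where $\mathcal W$ is the pullback of $e^\eta$ from the first factor of $Y$.

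Let $\sigma:Y\times G\times Y'\to G$ be multiplication, and put

$$
\Phi(F)=\sigma_+(\mathcal W\boxtimes F\boxtimes\mathcal O).
$$

The claim follows from the Künneth formula. ∎

## 5. Main algorithm

We prove Theorem 1.2. Fix $\eta$, $\lambda$, and the shortest element $u$ of a double coset. Choose $d$, $I$ and $\kappa=d\lambda$ as in Lemma 3.2(c).

For each $v\in W_\kappa$, fix a reduced expression $v=s_{\beta_1}\cdots s_{\beta_r}$ with $\beta_i\in\Pi_\kappa$, and put

$$
h_v=\underline H_{s_{\beta_1}}\cdots\underline H_{s_{\beta_r}}\in H_v+\sum_{y<_\kappa v}\mathbb Z[q^{\pm1}]H_y .
$$

By Lemma 3.2(b), there is a path $\mathbf p_v$ from $\kappa$ to $\kappa$ with roots in $I$ and with operator $T_{\beta_1}\cdots T_{\beta_r}$.

### 5.1. The parameters $(0,\kappa)$

Identify $\mathbf H_\kappa$ with the summand of $\mathcal H_\varnothing$ belonging to the double coset $W_\kappa$, so that $H_y=\delta_y$. Lemma 4.3 and Proposition 4.2 give

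$$
K^0_{\mathbf p_v}\cong\bigoplus_{y}\mathcal L^0_y\otimes V_{vy},\qquad h_v=\sum_ym_{vy}\,\nu(\mathcal L_y^0), \tag{5.1}
$$

where each $m_{vy}=\chi_qV_{vy}$ is bar-invariant.

All coefficients in (5.1) are non-negative, so nothing cancels. By Lemma 2.2, $m_{vy}\ne0$ therefore forces $y\in W_\kappa$ and $y\le_\kappa v$, and hence also $y\le v$. Comparing coefficients of $\delta_v$ then gives $m_{vv}=1$.

By induction on $v$, the element

$$
\nu(\mathcal L_v^0)=h_v-\sum_{y<_\kappa v}m_{vy}\,\nu(\mathcal L^0_y)
$$

lies in $\mathbf H_\kappa$ and is bar-invariant. By Lemma 2.2 it lies in $H_v+\sum_y q\mathbb Z[q]H_y$, so it equals $\underline H_v$. Thus

$$
h_v=\sum_{y\le_\kappa v}m_{vy}\,\underline H_y. \tag{5.2}
$$

### 5.2. The parameters $(\eta,\lambda)$

Apply Lemma 3.2(a) to $u\in A_\lambda$, to $d^{-1}\in A_\kappa$, and to $d\in A_\lambda$. We obtain a path $\mathbf a$ from $u\lambda$ through $\lambda$ to $\kappa$, and a path $\mathbf b$ from $\kappa$ to $\lambda$. They have no integral steps, and $T_{\mathbf a}=ud^{-1}$, $T_{\mathbf b}=d$. Let $\Phi$ be the functor of Lemma 4.4.

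Since $d\Pi_\lambda=\Pi_\kappa$, the map $y\mapsto d^{-1}yd$ induces an isomorphism $\iota:\mathbf H_\kappa\to\mathbf H_\lambda$ that preserves the Kazhdan–Lusztig bases. By (3.1) and (5.2),

$$
\delta_{W_\Theta}T_{\mathbf a\mathbf p_v\mathbf b}
=\delta_{W_\Theta u}T_{d^{-1}\beta_1}\cdots T_{d^{-1}\beta_r}
=\delta_{W_\Theta u}\,\iota(h_v)
=\sum_ym_{vy}\,\delta_{W_\Theta u}\underline H_{d^{-1}yd}.
$$

Put $F_y=\Phi(\mathcal L_y^0)$ for $y\in W_\kappa$. Applying $\Phi$ to (5.1) gives

$$
K^\eta_{\mathbf a\mathbf p_v\mathbf b}\cong\bigoplus_{y\le_\kappa v}F_y\otimes V_{vy}.
$$

As $m_{vv}=1$, each $F_v$ is admissible for $(\eta,\lambda)$. Proposition 4.2 and the bar-invariance of $m_{vy}$ now yield

$$
\sum_ym_{vy}\,\nu(F_y)=\sum_ym_{vy}\,\nu(\mathbb DF_y)=\sum_ym_{vy}\,\delta_{W_\Theta u}\underline H_{d^{-1}yd}
$$

for all $v\in W_\kappa$. The matrix $(m_{vy})$ is unitriangular, so

$$
\nu(F_y)=\nu(\mathbb DF_y)=\delta_{W_\Theta u}\underline H_{d^{-1}yd}\qquad\text{for all }y\in W_\kappa .
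$$

Let $C=W_\Theta ux$, with $x\in W_\lambda$ shortest in $W_Jx$, and take $y=dxd^{-1}$. By (3.2),

$$
\nu(F_y)=\nu(\mathbb DF_y)=\psi_\lambda(C).
$$

By Lemma 3.1(a), this element lies in $\delta_C+\sum_{D<C}q\mathbb Z[q]\delta_D$. Lemma 2.2 gives $F_y\cong\mathcal L_C$, which proves Theorem 1.2. ∎

### 5.3. The recursive form

The following is the algorithm as formulated in [Zha21, §5.2].

**Corollary 5.1.** *There is a unique family of maps $\varphi_\lambda:W_\Theta\backslash W\to\mathcal H_\Theta$ with the properties below, where $u$ is the shortest element of $CW_\lambda$. It is given by $\varphi_\lambda(C)=\nu(\mathcal L(w^C,\lambda,\eta))$.*

1. *$\varphi_\lambda(C)\in\delta_C+\sum_{D<_{u,\lambda}C}q\mathbb Z[q]\,\delta_D$.*
2. *If $\alpha\in\Pi\cap\Pi_\lambda$ and $Cs_\alpha<C$, then $\varphi_\lambda(Cs_\alpha)T_\alpha\in\sum_{D\le_{u,\lambda}C}\mathbb Z\,\varphi_\lambda(D)$.*
3. *If $\beta\in\Pi-\Pi_\lambda$, then $\varphi_{s_\beta\lambda}(Cs_\beta)=\varphi_\lambda(C)s_\beta$.*
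4. *The coefficients in (1) are the Whittaker Kazhdan–Lusztig polynomials of $(W_\lambda,\Pi_\lambda,\Theta(u,\lambda))$.*

*Proof.* Properties (1) and (4) say that $\varphi_\lambda=\psi_\lambda$. By Theorem 1.2, it remains to check (2) and (3) for $\psi_\lambda$.

In (2), the inequality $Cs_\alpha<C$ gives $\varepsilon(C,\alpha)=-1$. So $Cs_\alpha<_{u,\lambda}C$, and (3.3) applies.

In (3), put $s=s_\beta$, so that $s\Pi_\lambda=\Pi_{s\lambda}$. By (3.1), the operator $s$ intertwines the actions of $\mathbf H_\lambda$ and $\mathbf H_{s\lambda}$. It also matches the generators of the antispherical summands, since these are the $\delta_C$ with $\varepsilon(C,\gamma)\ge0$ for all simple integral roots $\gamma$. Hence it intertwines the bar involutions, and it takes $\psi_\lambda(C)$ to $\psi_{s\lambda}(Cs)$. ∎

## 6. Character formula for irreducible modules

We prove Theorem 1.1, treating regular and singular $\lambda$ together. Abbreviate the modules of (F2) to $\mathcal M(D)$ and $\mathcal L(D)$, and write $\Gamma=\Gamma(X,-)$.

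The composition factors of $\mathcal M(D)$ are one copy of $\mathcal L(D)$ and some $\mathcal L(E)$ with $E<D$. So the classes $[\mathcal M(D)]$ form a basis of the Grothendieck group. At $q=-1$, the map $\nu\circ\mathbb D$ is additive on exact sequences, and it sends $\mathcal M(D)$ to $\delta_D$ by base change. Theorem 1.2 therefore gives

$$
[\mathcal L(C)]=\sum_{D\le_{u,\lambda}C}P_{CD}^{u,\lambda}(-1)\,[\mathcal M(D)]. \tag{6.1}
$$

Let $\lambda$ be antidominant and $C=W_\Theta v$ with $v\in A_\Theta^\lambda$. We claim that $\Gamma\mathcal L(C)=L(v\lambda,\eta)$.

By (F3), each nonzero $\Gamma\mathcal L(D)$ is a quotient of $M(w^D\lambda,\eta)$. It is irreducible, because for antidominant $\lambda$ the functor $\Gamma$ takes irreducible modules to irreducible modules or zero [BB81]. Hence it equals $L(w^D\lambda,\eta)$.

Now $L(v\lambda,\eta)$ is a composition factor of $\Gamma\mathcal M(C)$, so by exactness it equals $\Gamma\mathcal L(D)$ for some $D\le C$. Then $L(w^D\lambda,\eta)\cong L(v\lambda,\eta)$, and (F1) gives $D\subseteq W_\Theta vW^\lambda$. Since $v$ is the least element of this double coset, $D\ge C$. So $D=C$, as claimed.

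Applying $\Gamma$ and $\operatorname{ch}$ to (6.1) gives the formula of Theorem 1.1. Its remaining assertions follow from (F1). ∎

After collecting equal standard modules, the formula reads

$$
\operatorname{ch}L(v\lambda,\eta)=\sum_{z\in A_\Theta^\lambda\cap W_\Theta uW_\lambda}\Bigg(\sum_{\substack{D\subseteq W_\Theta zW^\lambda\\D\le_{u,\lambda}C}}P^{u,\lambda}_{CD}(-1)\Bigg)\operatorname{ch}M(z\lambda,\eta).
$$

For $\eta=0$ it is the Kazhdan–Lusztig conjecture for Verma modules with arbitrary highest weight.

## 7. An example in $A_3$

We run the proof on the example of [Zha21, §7]. Here $\Pi=\{\alpha,\beta,\gamma\}$, $\Theta=\{\alpha,\beta\}$ and $\Pi_\lambda=\{\alpha+\beta,\gamma\}$, with $\alpha^\vee(\lambda)$ irrational. Let $\delta_0,\dots,\delta_3$ belong to the cosets of $1$, $s_\gamma$, $s_\gamma s_\beta$ and $s_\gamma s_\beta s_\alpha$.

We can take $d=s_\alpha$ and $I=\Pi_\kappa=\{\beta,\gamma\}$. For $u=1$ and $v=s_\gamma s_\beta$, the path $\mathbf a\mathbf p_v\mathbf b$ is $(\alpha,\gamma,\beta,\alpha)$. Proposition 4.2 gives

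$$
\delta_0\xrightarrow{\ s_\alpha\ }\delta_0\xrightarrow{\ T_\gamma\ }\delta_1+q\delta_0\xrightarrow{\ T_\beta\ }\delta_2+q\delta_1\xrightarrow{\ s_\alpha\ }\delta_3+q\delta_1 .
$$

By Lemma 2.2, this Bott–Samelson complex is already irreducible. For antidominant regular $\lambda$ we obtain

$$
\operatorname{ch}L(w_0\lambda,\eta)=\operatorname{ch}M(w_0\lambda,\eta)-\operatorname{ch}M(s_\gamma\lambda,\eta),
$$

in agreement with [Zha21].
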